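\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[headings]{fullpage}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\sha}{\mathalpha}{cyrletters}{"58}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\kbar}{{\overline{k}}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\BS}{BS}
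\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[Brauer--Siegel in Kummer towers]{On the Brauer--Siegel ratio for\\
hypergeometric families of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian variety over $\F_q(t)$ and $A_d$ its pull-back under
$t\mapsto t^d$. For several explicit $A$, Hindry--Pacheco, Griffon and Ulmer
proved that the Brauer--Siegel ratio of $A_d$ tends to $1$. Their arguments
need the special value of the $L$-function to have a small denominator. We
remove this requirement, at the cost of a set of $d$ of density zero. As soon
as the height is unbounded, the limit is $1$ for the Jacobian of every curve
defined by four monomials and, granting finiteness of Tate--Shafarevich
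groups, for every hypergeometric $A$. This covers the twists of an ordinary
constant elliptic curve by $t^d+1$, for which $p$-adic methods give nothing.
When the denominator is small we treat all $d$, with an error term.
\end{abstract}

\maketitle

\section{Introduction}
For number fields $F$ of a fixed degree, the theorem of Brauer and Siegel
\cite{Bra50} gives the size of the class number times the regulator: it is
$|\operatorname{disc}F|^{1/2+o(1)}$. This is a statement about the residue of
$\zeta_F$ at $s=1$. The hard half is the lower bound, which a zero extremely
close to $1$ would spoil.

Hindry \cite{Hin07} suggested a similar law for abelian varieties over a
global field. In terms of the Tate--Shafarevich group, the regulator and the
exponential differential height, put
$$\BS(A)=\frac{\log\left(|\sha(A)|\Reg(A)\right)}{\log H(A)}.$$
The question is whether $\BS(A)\to1$ as $H(A)\to\infty$. Hindry and Pacheco
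\cite{HP16} studied it over function fields, and conjectured that in a family
of quadratic twists the lower limit is in fact $0$.

Most of the evidence comes from \emph{Kummer families}. Here $A$ is an abelian
variety over $K=\F_q(t)$, and $A_d$ is its pull-back under $t\mapsto t^d$, with
$d$ prime to the characteristic $p$. The limit $\BS(A_d)\to1$ was established
for one elliptic curve in \cite{HP16} and for several more by Griffon
\cite{Gri16,Gri18b}. Ulmer \cite{Ulm19} reproved these results by means of a
$p$-adic invariant $\dim\sha$, and added Jacobians of every dimension. These
proofs succeed for a common reason: the special value $L^*(A_d)$ is a rational
number with denominator $H(A_d)^{o(1)}$, or equivalently
$\dim\sha(A_d)\sim\log_qH(A_d)$. The paper \cite{Ulm19} closes with a family
where this fails as badly as possible, the twists of an ordinary constant
elliptic curve by $t^d+1$. There $\dim\sha=0$, and the limit was known (by work
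of Griffon) only for $d$ dividing some $p^n+1$. Large denominators have been
handled in certain Artin--Schreier families \cite{Gri19,GU20,AGTT}, but those
involve only algebraic numbers of bounded degree. In a Kummer family the degree
can be of order $d/\log d$.

Our aim is to prove the Brauer--Siegel estimate for Kummer families whatever
the size of the denominator. We say that $A$ is \emph{of Gauss type} if the
inverse zeros of the $L(A_d,T)$ are products of Gauss sums and of constants from
a fixed finite set, and that $A$ is \emph{balanced} if the constants are roots
of unity. Definition~\ref{def:gauss} makes this precise. Write $f(d)$ for the
order of $q$ modulo $d$.

\begin{thm}\label{thm:main}
Let $A$ be an abelian variety of Gauss type over $\F_q(t)$. Suppose that
$H(A_d)$ is unbounded and that the groups $\sha(A_d)$ are finite.
\begin{enumerate}
\item $\BS(A_d)\to1$ as $d\to\infty$ outside a set of density zero.
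\item $\BS(A_d)\to1$ as $d\to\infty$ subject to $f(d)\ge d^{9/10}$, for
instance through the powers of a fixed integer.
\item If $A$ is balanced, then $\BS(A_d)=1+O\left((\log d)^{-1/2}\right)$ for
all large $d$.
\end{enumerate}
\end{thm}

No assumption is made on $p$, on $\dim A$, or on the reduction of $A$. We show
that the following are of Gauss type:
\begin{enumerate}
\item[(a)] every \emph{hypergeometric} $A$, meaning that the geometric
constituents of $H^1(A)$ have Euler characteristic $0$ or $-1$ on $\Gm$; such
an $A$ is balanced if its geometric endomorphism algebra has totally real
center;
\item[(b)] the Jacobian of every curve defined by four monomials with affinely
independent exponents;
\item[(c)] the Jacobians of the curves $y^r=x^{r-1}(x+1)(x+t)$;
\item[(d)] the quadratic twist by $t+1$ of any constant abelian variety.
\end{enumerate}
In cases (b)--(d) the groups $\sha(A_d)$ are finite, so the results are
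unconditional. The list contains every Kummer family treated in \cite{Ulm19}.
For hypergeometric $A$, the $p$-adic lower bound of that paper reaches $1$
exactly in the balanced case (Corollary~\ref{cor:dim}). Family (c) is
unbalanced for some $r$ and $p$, and then the argument given for it in
\cite{Ulm19} does not apply (Remark~\ref{rem:gap}).

The theorem falls short of what one would like in two ways. For unbalanced $A$
we cannot remove the exceptional set in part (1). We also prove no such limit
for $A$ which are not of Gauss type.

The proof of part (1) is modelled on the theorem of Landau and Page that
exceptional zeros repel one another. Each inverse zero of $L(A_d,T)$ is a fixed
algebraic number $\gamma$ times a number of small height. In the quotient of two
zeros $\gamma$ cancels, so Liouville's inequality, which is too weak to keep one
zero away from the central point, keeps two zeros apart. This leaves only a
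bounded number of dangerous zeros in each Galois orbit. It also shows that
dangerous zeros can rarely occur for two values of $d$ with a large common
factor. We convert that into a density statement by splitting off a prime factor
of $d$, a device going back to Daboussi and K\'atai \cite{Kat86}. The use of
Stickelberger's theorem together with equidistribution is taken from
\cite{HP16,Gri18a}; see also \cite{Ulm07}. The analogue of part (3) for Fermat
surfaces in \cite{Gri18a} has the exponent $1/4-\epsilon$ in place of $1/2$.
Some results of \cite{HP16} are affected by the erratum \cite{HP22}, and our
proofs use none of the results of that paper.

The paper is arranged as follows. Section~2 estimates heights and Tamagawa
numbers in an arbitrary Kummer family, and Section~3 expresses $\BS(A_d)$
through the zeros near the central point. Section~4 bounds the height of a Gauss
sum and proves parts (2) and (3) of the theorem. Section~5 proves part (1).
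Sections~6 to 9 treat the families (a) to (d).

\section{Preliminaries}

\subsection{Notation and definitions}
Let $k=\F_q$ and $K=k(t)$, and let $A$ be an abelian variety of dimension $g$
over $K$. The letters $d$ and $e$ always denote positive integers prime to $p$.
Implied constants depend only on $A$ unless otherwise indicated.

We have $f(e)\ge\log e/\log q$. Let $M_e\subset\Q(\mu_e)$ be the field fixed by
$\zeta\mapsto\zeta^q$. Its degree is $\kappa(e)=\phi(e)/f(e)$. If $e\mid e'$,
then $M_e\subset M_{e'}$ and $f(e')\le f(e)e'/e$.

Invariants are normalized as in \cite[\S2.1]{Ulm19}. Thus
$H(A)=q^{\deg\omega_A}$, where $\omega_A$ is the Hodge line bundle of the
N\'eron model; $\tau(A)$ is the product of the local Tamagawa numbers; and
$L^*(A)$ is the leading coefficient of $L(A,T)$ in powers of $1-qT$. If
$\sha(A)$ is finite, then by \cite{KT03} the order of $L(A,T)$ at $T=1/q$ is the
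rank of $A(K)$, and
\begin{equation}\label{eq:BSD}
|L^*(A)|=\frac{|\sha(A)|\Reg(A)}{H(A)}\cdot
\frac{q^g\,\tau(A)}{|A(K)_{tor}|\,|\hat A(K)_{tor}|}.
\end{equation}

We write $h$ for the absolute logarithmic Weil height on
$\Qbar\subset\mathbb{C}$. Call $w\in\Qbar$ \emph{unitary} if all its conjugates
have absolute value $1$. For unitary $w\ne1$ put
$$\lambda(w)=\log\frac2{|1-w|}\ge0.$$
If $w$ has degree $n$, the leading coefficient of its minimal polynomial over
$\Z$ is $\exp(nh(w))$, and the value of that polynomial at $1$ is a non-zero
integer. This is Liouville's inequality:
\begin{equation}\label{eq:Liouville}
\lambda(w)\le\sum_{w'\text{ conjugate to }w}\lambda(w')\le
(h(w)+\log2)\deg w.
\end{equation}

\begin{lemma}\label{lem:height}
There is a real number $\delta_A$ such that $\deg\omega_{A_d}=\delta_Ad+O(1)$.
In particular, if $H(A_d)$ is unbounded, then $\log H(A_d)\asymp d$ for large
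$d$.
\end{lemma}

\begin{proof}
Put $\delta(d)=\deg\omega_{A_d}/d$. Consider the base change map from the
pull-back of the Lie algebra of the N\'eron model of $A_d$ to that of $A_{de}$.
It is an isomorphism away from $0$ and $\infty$. At each of these two points,
working over $\kbar$, the first Lie algebra is the module of $\mu_e$-invariants
of the second \cite[Thm.~4.2]{Edi92}. The second has a basis of eigenvectors, so
the cokernel has length at most $(e-1)g$. Hence
$0\le\delta(d)-\delta(de)\le2g/d$. Exchanging $d$ and $e$ gives
$|\delta(d)-\delta(e)|\le2g\max(1/d,1/e)$. Now let $e\to\infty$.
\end{proof}

\subsection{Component groups}
Tamagawa numbers in Kummer families are bounded in \cite[\S2]{Ulm19} when $A$ is
tamely ramified at $0$ and $\infty$. We need no such hypothesis. Let
$F=\kbar((t))$ and $F_d=\kbar((u))$ with $u^d=t$, and let $\OO_d=\kbar[[u]]$.
Let $\Phi_d$ be the component group of the N\'eron model of $A$ over $\OO_d$. It
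is a quotient of $A(F_d)$.

\begin{lemma}\label{lem:linear}
$\log|\Phi_d|=O(d)$.
\end{lemma}

\begin{proof}
Cover $A_F$ by finitely many affine open sets
$$U=\Spec F[x_1,\dots,x_n]/(\varphi_1,\dots,\varphi_s)$$
on which $\Delta=\det(\partial\varphi_i/\partial x_j)_{i,j\le s}$ is invertible.
We may take them to be complements of hypersurfaces in a projective embedding.
The Nullstellensatz then shows that, after rescaling the coordinates, every
point of $A(\overline F)$ has integral coordinates in one of the $U$; cf.\
\cite[\S1.1]{BLR}. So it suffices to fix $U$ and count the elements of $\Phi_d$
represented by solutions of $\varphi=0$ in $\OO_d^n$. We may assume that
$\varphi_i\in\OO_1[x]$, and choose $\Theta\in\OO_1[x]$ and $c\ge0$ with
$\Theta\Delta\equiv t^c\pmod{\varphi_1,\dots,\varphi_s}$.

Put $m=cd$. The solutions of $\varphi=0$ in $(\OO_d/u^{2m+2})^n$ form an
algebraic set $Y$ over $\kbar$, defined by equations of bounded degree in
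$n(2m+2)$ variables. By B\'ezout's inequality, $Y$ has $\exp(O(d))$ irreducible
components. We claim that two solutions $x,x'\in\OO_d^n$ which reduce into the
same component have the same image in $\Phi_d$.

Choose a smooth connected affine curve $\Spec B$, a map $\Spec B\to Y$, and
distinct points $b,b'$ mapping to the reductions of $x,x'$. Lift the map to
$z\in(B\otimes_\kbar\OO_d)^n$ with $z(b)=x$ and $z(b')=x'$. Then $u^{2m+2}$
divides $\varphi(z)$, and $\Theta(z)\Delta(z)=u^m\varepsilon$ with
$\varepsilon\equiv1\pmod u$. Let $N$ be $\Theta(z)$ times the adjugate of the
$s\times s$ Jacobian matrix at $z$. For $y=(y_1,\dots,y_s)$, Taylor's formula
gives
$$N\varphi\left(z+u^{m+1}(y,0)\right)=u^{2m+1}\left(\varepsilon y+u\Psi(y)\right),$$
where $\Psi$ is a vector of polynomials and $\Psi(0)$ vanishes at $b$ and $b'$.
Let $V$ be the open part of the scheme $\varepsilon y+u\Psi(y)=0$ where it is
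\'etale over $B\otimes\OO_d$ and $\varepsilon$ is invertible. Then $V$ is smooth
over $\OO_d$ with special fiber $\Spec B$. On the generic fiber $N$ is
invertible, so $z+u^{m+1}(y,0)$ maps that fiber to $A$. This map extends to a
morphism from $V$ to the N\'eron model, taking the sections $(b,0)$ and $(b',0)$
to $x$ and $x'$. Since $\Spec B$ is connected, the claim follows.
\end{proof}

\begin{prop}\label{prop:tau}
For every $A$ we have $\log\tau(A_d)=O(d/\log d)$, and the torsion subgroups of
$A_d(K)$ and $\hat A_d(K)$ have bounded order.
\end{prop}

\begin{proof}
The place $u=1$ of $k(u)$ has completion $k((t-1))$, so $A_d(K)$ embeds in
$A(k((t-1)))$. This compact group has an open pro-$p$ subgroup meeting the
finite group of $p$-torsion points trivially. Its torsion subgroup is therefore
finite. The same applies to $\hat A$.

The bad places of $A_d$ other than $0$ and $\infty$ divide a polynomial of
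degree $O(d)$, so there are $O(d/\log d)$ of them. They are unramified over
$K$, so their Tamagawa numbers are bounded. By symmetry it remains to treat the
place $0$, whose Tamagawa number is $|\Phi_d^{\Fr}|$, with $\Fr$ the Frobenius
of $\kbar/k$.

Let $L/F$ be a finite Galois extension over which $A$ is semi-stable. The
component group over $LF_d$ has order $O(d^g)$ \cite[Thm.~5.7]{HN10}, and the
kernel of the map to it from $\Phi_d$ is killed by $[L:F]$
\cite[Thm.~1]{ELL96}. The prime-to-$p$ part of $\Phi_d$ is a quotient of a group
of torsion points of $A$, so it has $2g$ generators. Hence it has order
$O(d^g)$.

The $p$-part decomposes as $\bigoplus_{e\mid d}\Phi_{d,e}$, where $\mu_d$ acts
on $\Phi_{d,e}$ through characters of order exactly $e$. Taking traces from
$F_d$ to $F_e$ shows that $\Phi_{d,e}$ lies in the image of $\Phi_e$. So
$\log|\Phi_{d,e}|=O(e)$. Moreover
$|\Phi_{d,e}^{\Fr}|\le|\Phi_{d,e}|^{1/f(e)}$. To see this, filter by powers of
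$p$ and tensor each graded piece with $\overline{\F}_p$; then $\Fr$ permutes the
eigenspaces of $\mu_d$ in cycles of length $f(e)$. Treating $e\le d^{1/3}$ and
$e>d^{1/3}$ separately, we find that the logarithm of the $p$-part of
$|\Phi_d^{\Fr}|$ is $O(d^{2/3}+\log|\Phi_d|/\log d)$. Lemma~\ref{lem:linear}
completes the proof.
\end{proof}

\section{Brauer--Siegel ratio and zeros near the center}\label{s:zeros}
Fix $\ell\ne p$, an isomorphism $\Qbar_\ell\cong\mathbb{C}$, and a prime of
$\Qbar$ over $p$. If $\theta\in\Z_{(p)}/\Z$ is killed by $Q-1$, let
$\chi_\theta$ be the Teichm\"uller character of $\F_Q^\times$ raised to the
power $-(Q-1)\theta$. These characters are compatible with norms and define a
Kummer sheaf $\LL_\theta$ on $\Gm$. Let $\FF$ be the middle extension to $\Gm$
of $H^1(A_{\overline K},\Qbar_\ell)$, and put $R=-\chi_c(\Gm{}_{,\kbar},\FF)$.

Choose $e_1\ge2$ larger than the order of every tame character in the local
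monodromy of $\FF$ at $0$ and $\infty$. We allow ourselves to increase $e_1$
later. Let $\theta$ have order $e\ge e_1$ and put $f=f(e)$. The sheaf
$\FF\otimes\LL_\theta$ has no inertia invariants at $0$ or $\infty$. Its
cohomology is therefore concentrated in degree $1$, has dimension $R$, and is
pure of weight $2$ \cite[Thm.~3.2.3]{Del80}. Set
$$P_\theta(T)=\det\left(1-q^{-f}T\Fr_{q^f}\,\middle|\,
H^1_c(\Gm{}_{,\kbar},\FF\otimes\LL_\theta)\right).$$
The traces of $\FF$ are rational integers. So the trace formula shows that
$P_\theta\in M_e[T]$, and that the $P_\theta$, for $\theta$ of order $e$ modulo
multiplication by $q$, are the $\kappa(e)$ Galois conjugates of any one of them.

Let $W_e$ be the multiset of inverse roots of these $\kappa(e)$ polynomials. It
is Galois stable and consists of $R\kappa(e)$ unitary numbers, each of degree at
most $R$ over $M_e$. For $e<e_1$ let $W_e$ be empty. Decomposing the induced
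representation according to the characters of $\mu_d$ gives
\begin{equation}\label{eq:L}
L(A_d,T/q)=L_{0,d}(T)\prod_{e\mid d}\ \prod_{w\in W_e}\left(1-wT^{f(e)}\right),
\end{equation}
where $L_{0,d}$ accounts for the $e<e_1$ and lies in a finite set of rational
functions. Define
$$\Lambda(e)=\sum_{w\in W_e,\ w\ne1}\lambda(w)\ge0.$$

\begin{prop}\label{prop:BS}
If $H(A_d)$ is unbounded and the $\sha(A_d)$ are finite, then for large $d$
$$\BS(A_d)=1-\frac1{\log H(A_d)}\sum_{e\mid d}\Lambda(e)
+O\left(\frac{\log\log d}{\log d}\right).$$
\end{prop}

\begin{proof}
In \eqref{eq:L}, a factor with $w=1$ contributes $\log f(e)$ to
$\log|L^*(A_d)|$, and any other contributes $\log2-\lambda(w)$. Separating the
divisors $e\le d^{1/3}$, and using $f(e)\gg\log d$ for the others, we get
$$\sum_{e\mid d}\kappa(e)\log(2f(e))\ll d\,\frac{\log\log d}{\log d}.$$
Now apply \eqref{eq:BSD}, Lemma~\ref{lem:height} and
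Proposition~\ref{prop:tau}.
\end{proof}

\section{Heights of Gauss sums}\label{s:gauss}
Fix a non-trivial additive character $\psi$ of $\F_p$. For $Q=q^m$ and $\theta$
killed by $Q-1$, put
$$g_Q(\theta)=-\sum_{u\in\F_Q^\times}\chi_\theta(u)\psi(\Tr u).$$
For $\theta\ne0$ let $G(\theta)$ be an $m$-th root of $g_Q(\theta)/\sqrt Q$. By
the Hasse--Davenport relation, it is well defined up to a root of unity. It is
unitary, and a unit away from $p$. If $\theta$ has order $n$, its conjugates
are, up to roots of unity, the $G(a\theta)$ with $a\in(\Z/n\Z)^\times$.

Let $\langle y\rangle$ denote the fractional part, put
$B(y)=\langle y\rangle-1/2$, and let $S$ be the subgroup of $(\Z/n\Z)^\times$
generated by $p$. Stickelberger's theorem gives
\begin{equation}\label{eq:Stick}
h(G(\theta))=\frac{\log q}{2\phi(n)}\sum_{a\in(\Z/n\Z)^\times}|\beta(a)|,
\qquad\beta(a)=\frac1{|S|}\sum_{s\in S}B(sa/n).
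\end{equation}
In particular, $G(\theta)$ is a root of unity if $n$ divides some $p^j+1$.

\begin{lemma}\label{lem:gauss}
If $\theta$ has order $n\ge2$, then
$$h(G(\theta))\ll\min\left\{(\log n)^{-1/2},\ (\log n)^2f(n)^{-1/2}\right\}.$$
\end{lemma}

\begin{proof}
It is enough to bound $\|\beta\|$, the $L^2$ norm for the uniform probability
measure on $(\Z/n\Z)^\times$. The function $a\mapsto B(a/n)$ has mean zero. By
the P\'olya--Vinogradov inequality and partial summation, its other Fourier
coefficients are $O(\sqrt n\log n/\phi(n))$. The function $\beta$ retains only
those at the $\phi(n)/|S|$ characters trivial on $S$, and $|S|\ge f(n)$. Hence
$\|\beta\|^2\ll(\log n)^3/f(n)$.

For the other bound, put $B_J(y)=J^{-1}\sum_{0\le j<J}B(p^jy)$. Then $\beta$ is
an average of translates of $a\mapsto B_J(a/n)$, so $\|\beta\|$ is at most the
norm of that function. The total variation of $B_J^2$ on $[0,1]$ is $O(p^J)$. By
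M\"obius inversion, the reduced fractions $a/n$ have discrepancy $O(n^{-2/3})$.
Also $\int_0^1B(p^iy)B(p^jy)\,dy=p^{-|i-j|}/12$. Koksma's inequality now gives
$\|\beta\|^2\ll1/J+p^Jn^{-2/3}$. Take $J=\lceil\log n/(3\log p)\rceil$.
\end{proof}

\begin{defn}\label{def:gauss}
We say that $A$ is \emph{of Gauss type} if there are an integer $N\ge1$ and a
finite set $\Gamma\subset\Qbar^\times$ with the following property. For all
large $e$, every $w\in W_e$ is a root of unity times
$$\left(\gamma\,G(\theta_1)\cdots G(\theta_s)\right)^{f(e)},$$
where $\gamma\in\Gamma$, $0\le s\le N$, and the order $n_i$ of each $\theta_i$
satisfies $n_i\mid Ne$ and $e\mid Nn_i$. We say that $A$ is \emph{balanced} if
one can take $\Gamma=\{1\}$.
\end{defn}

For the rest of this section and the next, $A$ is of Gauss type, and $e_1$ is so
large that the property holds for $e\ge e_1$. The conditions on $n_i$ give
$\log n_i\asymp\log e$ and $f(n_i)\gg f(e)$. So Lemma~\ref{lem:gauss} provides a
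constant $c$ such that each $w\in W_e$ satisfies
\begin{equation}\label{eq:type}
h\left(w/\gamma^{f(e)}\right)\le f(e)\eta(e),\qquad
\eta(e):=c\min\left\{(\log e)^{-1/2},\ (\log e)^2f(e)^{-1/2}\right\},
\end{equation}
for some $\gamma\in\Gamma$. We fix such a $\gamma$ and call it the \emph{type}
of $w$. Note that $f(e)\eta(e)\gg1$ and $h(w)\ll f(e)$. Summing
\eqref{eq:Liouville} over the Galois orbits in $W_e$, we obtain
\begin{equation}\label{eq:trivial}
\Lambda(e)\ll\phi(e).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
If $A$ is balanced, then $h(w)\le f(e)\eta(e)$, and \eqref{eq:Liouville} gives
$\Lambda(e)\ll\phi(e)(\log e)^{-1/2}$. Hence
$\sum_{e\mid d}\Lambda(e)\ll d^{2/3}+d(\log d)^{-1/2}$. Apply
Proposition~\ref{prop:BS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
We use the following case of Matveev's theorem \cite[Cor.~2.3]{Mat00}. Let
$\alpha_1,\alpha_2$ be non-zero elements of a number field of degree $D$, and
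let $b\ge1$ be an integer with $\alpha_1^b\alpha_2\ne1$. Then
$$-\log|\alpha_1^b\alpha_2-1|\ll
D^4\log(2D)\log(2b)\,(1+h(\alpha_1))(1+h(\alpha_2)),$$
with an absolute implied constant. For $w\in W_e$, $w\ne1$, of type $\gamma$,
take $\alpha_1=\gamma$, $b=f(e)$ and $\alpha_2=w/\gamma^b$. Here
$D\ll\kappa(e)$, and we find
$$\Lambda(e)\ll\phi(e)\kappa(e)^4\eta(e)(\log e)^2.$$
Suppose that $f(d)\ge d^{9/10}$. If $e\mid d$ and $e\ge d^{0.99}$, then
$\kappa(e)\le\kappa(d)\le d^{0.1}$ and $f(e)\ge d^{0.89}$, so
$\Lambda(e)\ll\phi(e)d^{-0.04}$. By \eqref{eq:trivial}, the other divisors
contribute $d^{0.99+o(1)}$ in total. Apply Proposition~\ref{prop:BS}. Finally,
$f(d)\gg_m d$ when $d$ is a power of a fixed integer $m$.
\end{proof}

\section{Repulsion of exceptional zeros}\label{s:repulsion}
For $e\ge e_1$ put
$$\rho(e)=\max\left\{\frac{\lambda(w)}{f(e)\deg w}\ :\ w\in W_e,\ w\ne1\right\},$$
with $\rho(e)=0$ if the set is empty. Liouville's inequality says that $\rho(e)$
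is bounded. If it is not small, then a single number $w$ comes exponentially
close to $1$, at a rate comparable to the worst that inequality allows. We first
show that nothing else can make $\Lambda(e)$ large, provided that $f(e)$ is
somewhat larger than $\sqrt e$.

\begin{prop}\label{prop:orbit}
$\Lambda(e)\ll\phi(e)\left(\rho(e)+\kappa(e)^{1/2}\eta(e)\right)$.
\end{prop}

\begin{proof}
Write $f=f(e)$, $\eta=\eta(e)$ and $b=2f\eta+\log2$, so that $b\ll f\eta$.
Consider a Galois orbit in $W_e$ other than $\{1\}$, consisting of $n$ distinct
numbers. Let $w_1,w_2,\dots$ be those of a given type, numbered so that
$\lambda(w_1)\ge\lambda(w_2)\ge\cdots$. For $i<j$ we have
$|w_i-w_j|\le2|1-w_j|$, and $\gamma$ cancels in $w_i/w_j$. Thus
\begin{equation}\label{eq:pair}
\lambda(w_j)\le\lambda(w_i/w_j)+\log2,\qquad h(w_i/w_j)\le2f\eta.
\end{equation}

The field $\Q(w_1)\cap M_e$ is Galois over $\Q$ and has index at most $R$ in
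$\Q(w_1)$. It is therefore also a subfield of index at most $R$ in $\Q(w_2)$. So
$\deg(w_1/w_2)\le Rn$, and \eqref{eq:Liouville} gives
$\lambda(w_2)\le Rnb+\log2$.

Next, the ordered pairs $(w,w')$ of distinct members of the orbit with
$h(w/w')\le2f\eta$ form a Galois stable set with at most $n^2$ elements. By
\eqref{eq:Liouville}, the mean of $\lambda(w/w')$ over this set is at most $b$.
The set contains the $\binom j2$ pairs $(w_i,w_{i'})$ with $i<i'\le j$, so
\eqref{eq:pair} gives $\binom j2(\lambda(w_j)-\log2)\le n^2b$.

Hence $\lambda(w_j)\ll b\min(n,n^2/j^2)$ for $2\le j\le n$, and
$\sum_{j\ge2}\lambda(w_j)\ll n^{3/2}b$. Also $\lambda(w_1)\le nf\rho(e)$. There
are boundedly many types, and $n\le R\kappa(e)$. So the mean of $\lambda$ over
the orbit is $O(f\rho(e)+\kappa(e)^{1/2}f\eta)$. Since $W_e$ has $R\phi(e)/f$
elements, the proposition follows.
\end{proof}

We now compare different values of $e$. The next lemma will be needed when two
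zeros coincide.

\begin{lemma}\label{lem:roots}
The number of roots of unity of degree at most $R^2$ over $M_e$ is bounded
independently of $e$.
\end{lemma}

\begin{proof}
Consider such a root of unity, of order $p^jm$ with $p\nmid m$. As $p$ is
unramified in $M_e$, we have $\phi(p^j)\le R^2$. As $\zeta\mapsto\zeta^q$ is an
automorphism of $\Q(\mu_{me})$ over $M_e$, we have $f(m)\le R^2$, and so
$m<q^{R^2}$.
\end{proof}

For large $X$ put $Y=X^{1/\sqrt{\log\log X}}$.

\begin{prop}\label{prop:repel}
Fix $\epsilon>0$ and let $X$ be sufficiently large. Let $e,e'\le X$, write
$f=f(e)$ and $f'=f(e')$, and suppose that
$$\lcm(e,e')\le Y\min(e,e'),\qquad f,f'\ge X^{1/2}Y^4.$$
Let $w\in W_e$ and $w'\in W_{e'}$ be different from $1$ and of the same type.
Suppose that their degrees $n,n'$ are both $\le X^{1/4}$ or both $>X^{1/4}$, and
that
$$\lambda(w)\ge\epsilon nf,\qquad\lambda(w')\ge\epsilon n'f'.$$
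Then $f'/f$ is a quotient of two integers of size $O(1/\epsilon)$.
\end{prop}

\begin{proof}
Put $e''=\lcm(e,e')$ and $f''=f(e'')=\lcm(f,f')$. The integers $a=f''/f$ and
$a'=f''/f'$ are coprime and at most $Y$, and $f'/f=a/a'$. Put $n_0=\min(n,n')$,
$f_0=\min(f,f')$, and $u=w^a/w'^{a'}$.

We first show that $u=1$. The factor $\gamma^{f''}$ cancels in $u$, so by
\eqref{eq:type}
$$h(u)\le f''(\eta(e)+\eta(e'))\ll f_0(\log X)^2X^{-1/4}Y^{-1}.$$
The degree of $u$ is at most $nn'$. It is also at most
$R^2\kappa(e'')\le R^2X^{1/2}$. Using the first bound when $n,n'\le X^{1/4}$ and
the second otherwise, we get $\deg u\le R^2n_0X^{1/4}$. If $u\ne1$, then
\eqref{eq:Liouville} gives $\lambda(u)=o(n_0f_0)$ as $X\to\infty$. On the other
hand $|1-u|\le Y(|1-w|+|1-w'|)$, so
$\lambda(u)\ge\epsilon n_0f_0-\log(2Y)$. This is a contradiction for large $X$.

Thus $w^a=w'^{a'}$. Choose integers $b,b'$ of absolute value at most $Y$ with
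$ab+a'b'=1$, and put $y=w^{b'}w'^{b}$. Then $y$ is unitary, $y^{a'}=w$ and
$y^a=w'$. In particular $y\ne1$. We have $|1-y|\le4Y\exp(-\epsilon f_0)$, which
is $o(1/Y)$. Therefore $|1-y^{a'}|\ge|1-y|$, that is,
$\lambda(w)\le\lambda(y)$.

Any conjugate of $w'$ over $\Q(w)$ has the same $a'$-th power as $w'$. Its
quotient by $w'$ is thus a root of unity, of degree at most $R^2$ over
$M_{e'}$. By Lemma~\ref{lem:roots}, $[\Q(w,w'):\Q(w)]$ is bounded, so
$\deg y\ll n$. Also $h(y)=h(w)/a'\ll f/a'$, and $f/a'=\gcd(f,f')\ge1$. Now
\eqref{eq:Liouville} gives
$$\epsilon nf\le\lambda(w)\le\lambda(y)\ll nf/a'.$$
So $a'\ll1/\epsilon$, and by symmetry $a\ll1/\epsilon$.
\end{proof}

To apply this we need a theorem of Kurlberg and Pomerance
\cite[Thm.~1]{KP05}, which builds on work of Erd\H os--Murty and
Kurlberg--Rudnick. If $\epsilon(x)\to0$ arbitrarily slowly, then
$f(e)\ge e^{1/2+\epsilon(e)}$ for all but $o(X)$ of the $e\le X$. Taking
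$\epsilon(x)=5/\sqrt{\log\log x}$ and discarding the $e\le X/\log X$, we see
that
\begin{equation}\label{eq:KP}
f(e)\ge X^{1/2}Y^4\quad\text{for all but $o(X)$ of the $e\le X$.}
\end{equation}

\begin{prop}\label{prop:density}
For each $\epsilon>0$, the set of $e$ with $\rho(e)\ge\epsilon$ has density
zero.
\end{prop}

\begin{proof}
Put $Y_0=X^{1/(\log\log X)^{3/4}}$. By Brun's sieve, the number of integers up
to $X$ with no prime factor in $[Y_0,Y]$ is $O(X\log Y_0/\log Y)=o(X)$. It
therefore suffices to count the set $\mathcal E$ of $e\le X$ which have such a
prime factor, satisfy the inequality in \eqref{eq:KP}, and have
$\rho(e)\ge\epsilon$.

For each $e\in\mathcal E$, choose a factorization $e=ml$ with $l$ a prime in
$[Y_0,Y]$, and a number $w\in W_e$ attaining $\rho(e)$. Put two elements of
$\mathcal E$ in the same class if they have the same $m$, and their numbers $w$
have the same type and degrees on the same side of $X^{1/4}$. There are at most
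$2|\Gamma|$ classes for each $m$. Proposition~\ref{prop:repel} applies to any
two members of a class. So on each class $f(e)$ takes $O_\epsilon(1)$ values.

Fix such a value $f\le X$, and count the possible $l$ in an interval $[Z,2Z)$.
The integer $j=f(l)$ divides $f$. The primes with a given $j$ are
$\equiv1\pmod j$ and divide $q^j-1$, so their number is
$O(\min(Z/j,j))=O(\sqrt Z)$. The number of divisors of $f$ is at most
$X^{O(1/\log\log X)}=Y_0^{o(1)}$. Finally $m\le X/Z$. Summing over
$Z=2^iY_0$, $i\ge0$, we obtain
$$|\mathcal E|\ll_\epsilon\sum_Z\frac XZ\,\sqrt Z\,Y_0^{o(1)}
\ll XY_0^{-1/2+o(1)}=o(X).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Put $\Sigma(X)=\sum_{e\le X}\Lambda(e)/e$. By \eqref{eq:trivial},
$\Sigma(X)\ll X$. If $e\le X$ satisfies the inequality in \eqref{eq:KP}, then
$$\kappa(e)^{1/2}\eta(e)\ll\frac{X^{1/2}(\log X)^2}{f(e)}=o(1).$$
So Propositions~\ref{prop:orbit} and~\ref{prop:density} give $\Sigma(X)=o(X)$.
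By dominated convergence,
$$\frac1X\sum_{d\le X}\frac1d\sum_{e\mid d}\Lambda(e)
\le\sum_{m\ge1}\frac1{m^2}\,\frac{\Sigma(X/m)}{X/m}\longrightarrow0.$$
Proposition~\ref{prop:BS} now shows that the mean of $|\BS(A_d)-1|$ over
$d\le X$ tends to $0$, where the finitely many $d$ with $H(A_d)=1$ are omitted.
This implies convergence outside a set of density zero.
\end{proof}

\section{Hypergeometric abelian varieties}
By theorems of Zarhin and Mori \cite[Ch.~XII]{MB85}, over any finite extension
of $K$ the Galois representation $H^1(A,\Qbar_\ell)$ is semisimple, and its
commutant is spanned by the endomorphisms of $A$. So over a sufficiently large
finite extension $k'$ of $k$, the sheaf $\FF$ is a direct sum of geometrically
irreducible middle extensions. We call $A$ \emph{hypergeometric} if each of them
has Euler characteristic $0$ or $-1$ on $\Gm$. There are then exactly $R$
summands $\GG_1,\dots,\GG_R$ of Euler characteristic $-1$.

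\begin{thm}\label{thm:hyper}
A hypergeometric abelian variety is of Gauss type. It is balanced if the center
of $\End(A_{\kbar(t)})\otimes\Q$ is a product of totally real fields.
\end{thm}

\begin{proof}
Let $\theta$ have large order $e$. The summands of Euler characteristic $0$
contribute nothing to $P_\theta$. By a theorem of Katz
\cite[Thm.~8.5.3]{Kat90}, each $\GG_i$ is geometrically a hypergeometric sheaf.
This means that, up to shift and multiplicative translation, it is a convolution
with compact supports of sheaves $\LL_\psi\otimes\LL_\chi$ and of their
pull-backs by inversion, where $\LL_\psi$ is the Artin--Schreier sheaf and the
$\chi$ are tame characters. The $\chi$ are read off from the local monodromy at
$0$ and $\infty$ \cite[Thm.~8.4.2]{Kat90}, so they have finite order.

After enlarging $k'$, the sheaf $\GG_i$ is a constant twist of this convolution.
By the K\"unneth formula, the inverse root of $P_\theta$ that it contributes is
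a root of unity times
\begin{equation}\label{eq:hyper}
\Big(\gamma_i\prod_jG(\theta+\alpha_{ij})\prod_jG(-\theta-\beta_{ij})\Big)^{f(e)}.
\end{equation}
Here $\alpha_{ij},\beta_{ij}\in\Z_{(p)}/\Z$ and the constant $\gamma_i$ are
independent of $\theta$, and $\gamma_i$ is algebraic because the inverse root
is. So $A$ is of Gauss type.

If the center is totally real, the Rosati involution fixes it. The Weil pairing
is then non-degenerate on each isotypic component of $\FF$ over $k'$, whence
$\GG_i^\vee\cong\GG_i(1)$. By Poincar\'e duality, the product of the numbers
\eqref{eq:hyper} for $\theta$ and $-\theta$ is a root of unity. Letting
$e\to\infty$ and using Lemma~\ref{lem:gauss}, we find $h(\gamma_i)=0$. So
$\gamma_i$ is a root of unity.
\end{proof}

The constants $\gamma_i$ measure how far the method of \cite{Ulm19} is from
giving the limit $1$. That method bounds $\liminf\BS(A_d)$ below by the lower
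limit of $\dim\sha(A_d)/\deg\omega_{A_d}$.

\begin{cor}\label{cor:dim}
Let $A$ be hypergeometric with $H(A_d)$ unbounded. Assume, as in
\cite[\S4]{Ulm19}, that the $A_d$ have finite Tate--Shafarevich groups over all
finite constant extensions. Then
$$\lim_{d\to\infty}\frac{\dim\sha(A_d)}{\deg\omega_{A_d}}
=1-\frac1{\delta_A\log q}\sum_{i=1}^Rh(\gamma_i).$$
The limit is $1$ if and only if $A$ is balanced.
\end{cor}

\begin{proof}
By \cite[Prop.~4.2]{Ulm19},
$\deg\omega_{A_d}-\dim\sha(A_d)=\sum_z\max(0,-v(z))+O(1)$. Here $z$ runs over
the inverse zeros of $L(A_d,T/q)$, and $v$ is a $p$-adic valuation with
$v(q)=1$. The $z$ form a Galois stable multiset of unitary numbers which are
units away from $p$, so the sum equals $\sum_zh(z)/\log q$. By \eqref{eq:L},
\eqref{eq:hyper} and Lemma~\ref{lem:gauss},
$$\sum_zh(z)=\sum_{e\mid d}\sum_{w\in W_e}h(w)+O(1)=d\sum_ih(\gamma_i)+o(d).$$
This gives the limit. The last assertion follows from Kronecker's theorem and
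\eqref{eq:hyper}.
\end{proof}

\section{Jacobians of four-monomial curves}
For a Jacobian, the set $W_e$ can be read off from any model of the curve.

\begin{lemma}\label{lem:surface}
Let $A$ be the Jacobian of a smooth, projective, geometrically connected curve
$C$ over $K$. Let $S$ be an integral surface over $k$ with a morphism
$t\colon S\to\Gm$ whose generic fiber is birational to $C$. Let $\theta$ have
order $e\ge e_1$, and let $Q=q^{\nu f(e)}$. Suppose that
$$\sum_{s\in S(\F_{Q^m})}\chi_\theta(t(s))=\sum_i\alpha_i^m\qquad(m\ge1)$$
for a finite list of complex numbers $\alpha_i$. If $w$ is an inverse root of
$P_\theta$, then either $w$ is a root of unity or $Qw^\nu$ is one of the
$\alpha_i$.
\end{lemma}

\begin{proof}
Call a sequence negligible if it is a $\Z$-linear combination of sequences
$m\mapsto\alpha^m$, where $|\alpha|\le Q^{1/2}$ or $\alpha/Q$ is a root of
unity. By Weil's theorem, the sum of $\chi_\theta(t)$ over a curve is
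negligible. So, up to a negligible sequence, we may replace $S$ by a smooth
proper model of $C$ over a dense open set $U\subset\Gm$. The sum becomes
$$\sum_{t\in U(\F_{Q^m})}\chi_\theta(t)\left(1+Q^m-\Tr(\Fr_t|\FF)\right).$$
Extending it to all of $\Gm$ changes it by a negligible sequence, and turns it
into $\sum_w(Qw^\nu)^m$. The lemma follows from the linear independence of the
sequences $m\mapsto\alpha^m$.
\end{proof}

Now consider a polynomial
$$P=\sum_{i=0}^3c_ix^{a_i}y^{b_i}t^{n_i},\qquad c_i\in k^\times,$$
such that the matrix with rows $(1,a_i,b_i,n_i)$ has determinant $D\ne0$.
Suppose that the curve $P=0$ in $\Gm^2$ over $K$ is birational to a smooth,
projective, geometrically connected curve, and let $J$ be its Jacobian. Call the
index $i$ \emph{special} if the three points $(a_j,b_j)$, $j\ne i$, lie on a
line. In that case let $r_i$ be the prime-to-$p$ part of the lattice distance
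from $(a_i,b_i)$ to that line.

\begin{thm}\label{thm:four}
The Jacobian $J$ is of Gauss type, and $\sha(J_d)$ is finite for every $d$. If
each $r_i$ divides an integer of the form $p^j+1$, and in particular if no index
is special, then $J$ is balanced. Thus, when $H(J_d)$ is unbounded,
$\BS(J_d)\to1$ outside a set of density zero, and without exception in the
balanced case.
\end{thm}

\begin{proof}
Finiteness follows by Shioda's method \cite{Shi86}. The four monomials of
$P(x,y,t^d)$ define an isogeny $\Gm^3\to\Gm^4/\Gm$, under which the surface
$P(x,y,t^d)=0$ is the preimage of the plane $\sum c_iu_i=0$. Multiplication by
some integer $n$ factors through this isogeny. So over a finite extension of $k$
the surface is dominated by $\sum c_iu_i^n=0$, whose reduced subscheme is a
Fermat surface. It is therefore dominated by a product of curves \cite{SK79}.
Hence it satisfies the Tate conjecture, and $\sha(J_d)$ is finite; see
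\cite{Ulm14}.

Let $S\subset\Gm^3$ be the surface $P=0$, and let $\theta$ have large order $e$.
The system
\begin{equation}\label{eq:system}
\sum\theta_i=\sum a_i\theta_i=\sum b_i\theta_i=0,\qquad\sum n_i\theta_i=\theta
\end{equation}
has finitely many solutions in $(\Z_{(p)}/\Z)^4$. Choose $Q=q^{\nu f(e)}$ so
that $Q-1$ kills all of them. Write the indicator function of $P=0$ as
$Q^{-1}\sum_v\psi(\Tr vP)$. The term $v=0$ contributes nothing to the sum below.
In the other terms, expand the additive character of each monomial in
multiplicative characters. Orthogonality gives
$$\sum_{s\in S(\F_Q)}\chi_\theta(t(s))
=\sum_{(\theta_i)}Q^{-1}\prod_{i=0}^3\chi_{\theta_i}(c_i)^{-1}g_Q(\theta_i),$$
the sum being over the solutions of \eqref{eq:system}. Over $\F_{Q^m}$ each term
is raised to the $m$-th power. A term has absolute value $Q$ only if all
$\theta_i$ are non-zero. By Lemma~\ref{lem:surface}, each inverse root of
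$P_\theta$ is a root of unity, or a root of unity times
$\prod_iG(\theta_i)^{f(e)}$ for such a solution.

By Cramer's rule, $D\theta_i=D_i\theta$, where the cofactor $D_i$ vanishes
exactly when $i$ is special. If $D_i\ne0$, the order $n$ of $\theta_i$ satisfies
$n\mid De$ and $e\mid D_in$. If $i$ is special, take a primitive integral affine
function vanishing on the line through the other three points. Combining the
first three equations of \eqref{eq:system} according to its coefficients gives
$r_i\theta_i=0$. So we may take for $\Gamma$ the finite set of products of the
$G(\theta_i)$ over the special $i$, together with $1$. If $r_i\mid p^j+1$, then
$G(\theta_i)$ is a root of unity by \eqref{eq:Stick}.
\end{proof}

For the curve $y^2+xy=x^3-t$ no index is special. For
$y^2=x^{2g+2}+x^{2g+1}+t$ with $p$ odd there is one, with $r_i=2$. So the two
families of \cite[\S10]{Ulm19} are balanced.

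\section{Jacobians of generalized Legendre curves}
Let $r\ge2$ be prime to $p$, and let $J_{r,d}$ be the Jacobian of the curve
$$y^r=x^{r-1}(x+1)(x+t^d).$$
Its Tate--Shafarevich group is finite, and $\deg\omega_{J_{r,d}}=d(r-1)/2$ when
$r\mid d$; see \cite{BHP20} and \cite[\S11.4]{Ulm19}.

\begin{thm}
For all $q$ and $r$, we have $\BS(J_{r,d})\to1$ as $d\to\infty$ outside a set of
density zero. If $r$ divides some $p^j+1$, then
$\BS(J_{r,d})=1+O((\log d)^{-1/2})$.
\end{thm}

\begin{proof}
Substituting $t=xs$ and replacing $y$ by $xy$ identifies the surface for $d=1$
birationally with $S\colon y^r=(1+x)(1+s)$ in $\Gm^3$. If $Q-1$ is divisible by
$r$ and by the order $e$ of $\theta$, then
$$\sum_{S(\F_Q)}\chi_\theta(xs)=\sum_{j\bmod r}
\Big(\sum_{x\ne0,-1}\chi_\theta(x)\chi_{j/r}(1+x)\Big)^2.$$
For large $e$, the term $j=0$ equals $1$, and the others equal
$\left(g_Q(\theta)g_Q(j/r)/g_Q(\theta+j/r)\right)^2$. By
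Lemma~\ref{lem:surface}, $J_{r,1}$ is of Gauss type, with $\Gamma$ consisting of
$1$ and the $G(j/r)^2$. These are roots of unity if $r$ divides some $p^j+1$.
Apply Theorem~\ref{thm:main}.
\end{proof}

\begin{rem}\label{rem:gap}
The theorem of \cite[\S11.4]{Ulm19} (we refer to the arXiv version) asserts the
limit for all $r$, with no exceptional $d$. It is deduced from
$\dim\sha(J_{r,d})\sim\deg\omega_{J_{r,d}}$, but this does not hold for every
$r$. Indeed, it is shown there that
$$\dim\sha(J_{r,d})=\sum_o\min\left(|o\cap I_0|,|o\cap I_1|\right).$$
Here $o$ runs over the orbits of $p$ on pairs $(a,b)$ of non-zero residues
modulo $r$ and $d$, and $I_0$ and $I_1$ are the sets where
$\langle a/r\rangle+\langle b/d\rangle$ is $>1$ and $<1$. Take $r=3$ and
$p\equiv1\pmod3$. Then $a$ is constant on each orbit. Counting $I_0$ for $a=1$
and $I_1$ for $a=2$ gives $\dim\sha(J_{3,d})\le2d/3$, whereas
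$\deg\omega_{J_{3,d}}=d+O(1)$. The equidistribution needed in that proof
requires $\langle a/r\rangle$ to have mean $1/2$ on every orbit. When this
fails, the theorem above recovers the assertion for almost all $d$, and we do
not know a proof for all $d$.
\end{rem}

\section{Twists of constant abelian varieties}
We end with the family left open in \cite[\S12]{Ulm19}. Let $p$ be odd, let
$A_0$ be a non-zero abelian variety over $k$, and let $A_d$ be the twist of
$A_0\times_kK$ by $K(\sqrt{t^d+1})$. Then
$\deg\omega_{A_d}=\lceil d/2\rceil\dim A_0$. The group $\sha(A_d)$ is finite by
Milne's theorem \cite{Mil68}, since $A_d$ becomes constant over a quadratic
extension.

\begin{thm}
We have $\BS(A_d)\to1$ as $d\to\infty$ outside a set of density zero, and also
as $d\to\infty$ subject to $f(d)\ge d^{9/10}$. If $A_0$ has no supersingular
isogeny factor, then in the same two cases
$$\log|\sha(A_d)|\sim\log H(A_d).$$
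\end{thm}

\begin{proof}
The constituents of $\FF$ are the twists of $\LL_{1/2}(t+1)$ by the Frobenius
eigenvalues $\alpha_i$ of $A_0$. Each has Euler characteristic $-1$, so $A_1$ is
hypergeometric. The inverse roots of $P_\theta$ are, up to roots of unity,
$$\left(\gamma_i\,G(\theta)G(-\theta-1/2)\right)^{f(e)},\qquad
\gamma_i=\alpha_i/\sqrt q.$$
The first assertion follows from Theorem~\ref{thm:main}.

If $A_0$ has no supersingular factor, then $h(\gamma_i)>0$ for all $i$. By
\eqref{eq:type}, there is an $e_2\ge e_1$ such that $1\notin W_e$ for
$e\ge e_2$. Put $d_0=\gcd(d,e_2!)$. By \eqref{eq:L}, the groups $A_d(K)$ and
$A_{d_0}(K)$ have the same rank. Heights are multiplied by $d/d_0$ under
pull-back, so $\Reg(A_d)\le d^{O(1)}$. In the other direction,
$\Reg(A_d)\ge1/\tau(A_d)$ by \cite[\S3.1]{Ulm19}. Hence $\log\Reg(A_d)=o(d)$ by
Proposition~\ref{prop:tau}, and the second assertion follows.
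\end{proof}

In particular, if $A_0$ is an ordinary elliptic curve, then
$|\sha(A_d)|=q^{d/2+o(d)}$ for almost all $d$, although $\dim\sha(A_d)=0$ for
every $d$.

\end{document}
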